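\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qa}{\overline{\QQ}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
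\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Xdeg}{\calX^{\mathrm{deg}}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The bounded height theorem for abelian schemes]{A short proof of the bounded height theorem for abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ge's bounded height theorem: on a subvariety of an abelian scheme, the algebraic points that lie on or near a flat group subscheme of relative dimension at most $t$, and outside Gao's $t^{\mathrm{th}}$ degeneracy locus, have bounded total height. The original proof rests on the mixed Ax--Schanuel theorem and on adelic line bundles. We replace the former by a direct monodromy argument, and the latter by Siu's inequality on the graph of a single endomorphism. No structure theorem for the degeneracy locus is needed.
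\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec_intro}

Consider an abelian scheme $\pi:\calA\rightarrow S$ of relative dimension $g$, whose base is a normal quasi-projective variety over $\Qa\subseteq\CC$. Fix a symmetric relatively ample line bundle $\calL$, with fiber-wise N\'eron--Tate height $\hat h$, and an embedding $\calA\subseteq\PP^m$. The \emph{total height} $h$ on $\calA(\Qa)$ is the maximum of $1$ and the naive height. For $t\in\NN$, we write $\calA_{\leq t}$ for the set of $\Qa$-points lying on some flat group subscheme of relative dimension at most $t$. The problem is to bound $h$ on the intersection of $\calA_{\leq t}$ with a subvariety $\calX\subseteq\calA$. Two special cases guide our approach.

\subsection{Scenario one}
If $S$ is a point, Habegger~\cite{Habegger_AV} obtained such a bound outside the anomalous subvarieties of $\calX$. There may be infinitely many abelian subvarieties to consider. He treats them together by placing the quotient maps in a compact set of homomorphisms with real coefficients, and he controls the irrational members of this set with a theorem of Ax~\cite{Ax}.

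\subsection{Scenario two}
If $S$ is arbitrary and $t=0$, the points in question are torsion, and what has to be bounded is their height in the base. Dimitrov--Gao--Habegger~\cite[Thm.~1.6]{DGH} proved that $\hat h$ dominates this height on a dense open subset of $\calX$, provided that the Betti map is an immersion at some point of $\calX$. Gao~\cite{Gao_Betti} determined when this happens, and introduced the degeneracy loci for that purpose.

\subsection{Main result}
We first recall these loci. Let $\calY\subseteq\calA_\CC$ be a subvariety and let $\Omega$ be an algebraic closure of $\CC(\calY)$. The generic point of $\calY$ gives a point $y$ of a geometric fiber $A_\Omega$ of $\pi$. A point of $A_\Omega$ is \emph{constant} if it has the form $u(a)$, where $A_0$ is a complex abelian variety, $a\in A_0(\CC)$, and $u:A_{0,\Omega}\rightarrow A_\Omega$ is a homomorphism.

\begin{defn}\label{def_degeneracy}
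The \emph{vertical defect} $\delta_v(\calY)$ is the minimum of $\dim B-\dim\calY$ over the abelian subvarieties $B\subseteq A_\Omega$ such that
\begin{equation}\label{eqn_weakly_special}
ny\in B+u(a)\quad\text{for some integer $n\geq1$ and some constant point $u(a)$.}
\end{equation}
The \emph{$t^{\mathrm{th}}$ degeneracy locus} $\Xdeg(t)\subseteq\calX(\CC)$ is the union of the subvarieties $\calY\subseteq\calX_\CC$ with $\dim\calY>0$ and $\delta_v(\calY)<t$.
\end{defn}

The points near $\calA_{\leq t}$ are those of
\[
C(\epsilon,\calA_{\leq t}):=\{x+x'\mid x\in\calA_{\leq t},\ x'\in\calA_{\pi(x)}(\Qa),\ \hat h(x')<\epsilon h(x)\}.
\]
Our purpose is to give a new proof of the following theorem.

\begin{maintheorem}[Ge {\cite[Thm.~8.4]{Ge}}]\label{thm_A}
For every subvariety $\calX\subseteq\calA$ and every $t\in\NN$, there is $\epsilon>0$ such that $h$ is bounded on
$\left(\calX\setminus\Xdeg(t)\right)\cap C(\epsilon,\calA_{\leq t})$.
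\end{maintheorem}

The conventions of \cite{Ge} are matched with ours in \S\ref{subsec_conventions}. We also prove the second form in which Ge states his result. For an abelian subscheme $\calB\subseteq\calA$ of relative dimension $g_\calB$, choose a polarization of $\calA/\calB$. Let $\varphi_{/\calB}$ be the quotient map followed by the classifying map from $\calA/\calB$ to the moduli space of polarized abelian varieties with a marked point. Level structures do not affect the dimensions below, so the coarse space will do.

\begin{maintheorem}[Ge {\cite[Thm.~C]{Ge}}]\label{thm_B}
Assume that all endomorphisms of the geometric generic fiber of $\calA$ are defined over $\Qa(S)$. Let $\calX\subseteq\calA$ be a subvariety which dominates $S$ and lies in no strict flat group subscheme. Suppose $t\in\NN$ satisfies
\[
\dim\calX-\dim\varphi_{/\calB}(\calX)\leq\max\{0,g_\calB-t\}
\]
for every $\calB$. Then $h$ is bounded on $\calU\cap C(\epsilon,\calA_{\leq t})$ for some $\epsilon>0$ and some dense open $\calU\subseteq\calX$.
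\end{maintheorem}

\subsection{Previous work}
Theorems of this kind begin with Bombieri--Masser--Zannier, who treated curves in tori~\cite{BMZ_99} and conjectured the general toric statement~\cite{BMZ_07}. Habegger proved the conjecture~\cite{Habegger_tori} and its abelian analogue, and K\"uhne~\cite{Kuhne} settled the semiabelian case. Ge~\cite{Ge} proved the theorem for families and used it to extend Silverman's specialization theorem~\cite{Silverman} to bases of higher dimension. It is also the height input in the recent finiteness theorem of Barroero--Capuano--Ge--Tropeano~\cite{BCGT}.

Ge's proof is the only one we know of. Its geometric half uses Gao's mixed Ax--Schanuel theorem and finiteness theorem for weakly optimal subvarieties~\cite{Gao_mixed}, both of which rest on o-minimality, and it passes through the Zariski closedness of $\Xdeg(t)$. Its arithmetic half uses the adelic line bundles of Yuan--Zhang~\cite{YuanZhang}, their arithmetic bigness theorem, and a formula for their intersection numbers as Monge--Amp\`ere integrals.

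None of these results is used here. In particular, we neither need nor reprove that $\Xdeg(t)$ is closed. Apart from textbook material, our inputs are the Silverman--Tate estimate, Siu's inequality for projective varieties, and four classical facts about a section of an abelian scheme, listed in \S\ref{subsec_section}.

\subsection{Outline of the strategy}
We keep the plan of Habegger and Ge, which is to prove a height inequality uniformly over a compact set of real homomorphisms. Our compact set $\calK_t$ consists of the orthogonal projectors $e\in\End(\calA)_\RR$ whose kernel has complex dimension at most $t$. Every $p\in C(\epsilon,\calA_{\leq t})$ satisfies $\hat h(ep)\ll\epsilon h(p)$ for some $e\in\calK_t$. Let $\beta$ be the Betti map and suppose $\calX$ is smooth. For each $e\in\calK_t$ there are two possibilities.

If $e\circ d\beta$ is injective on some tangent space of $\calX$, then $\hat h(ep)\geq c_1h(p)-c_2$ on a dense open subset, with $c_1>0$ (Theorem~\ref{thm_height_inequality}). For $e=1$ this is the inequality of \cite{DGH}. We follow their method, with an endomorphism close to $Ne$ in place of multiplication by $N$. The inequality persists for nearby projectors by the triangle inequality, so no uniform control of intersection numbers is required.

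Otherwise, every point of $\calX$ lies on a holomorphic disc along which $e\beta$ is constant, and the Zariski closure of such a disc has vertical defect less than $t$ (Theorem~\ref{thm_criterion}). Gao and Ge derive the last assertion from Ax--Schanuel. We derive it from the elementary Lemma~\ref{lem_Ax}. The principle behind that lemma is that a Zariski dense leaf produces infinitesimal symmetries normalized by monodromy. It comes from the differential approach to Ax--Schanuel of Bl\'azquez-Sanz--Casale--Freitag--Nagloo~\cite{BCFN}, which extends~\cite{Ax}. In our situation the monodromy contains all translations, and this makes the argument very short.

\subsection{Plan of the paper}
\S\ref{sec_prelim} fixes the basic objects. The geometric half of the proof occupies \S\S\ref{sec_monodromy}--\ref{sec_nondegeneracy}. The arithmetic half, which is independent of it, is \S\ref{sec_approx}. They are combined in \S\ref{sec_proof}.

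\section*{Notations and conventions}
\begin{enumerate}[leftmargin=*]
\item Varieties are irreducible, reduced and quasi-projective. Subvarieties are locally closed, and group subschemes are closed.
\item We write $a\ll b$ if $a\leq cb$ for a constant $c>0$ depending only on the fixed data. It never depends on the points considered, on $\epsilon$, or on the parameter $N$ of \S\ref{sec_approx}.
\item A \emph{disc} in a complex variety is a nonconstant holomorphic map $\gamma$ from an open disc of $\CC$. The Zariski closure of its image is irreducible and does not change when $\gamma$ is restricted to a smaller disc. By such a restriction we can move $\gamma$ into any dense Zariski open subset of this closure.
\item $\tY$ is the universal cover of a smooth complex variety $Y$. A lift of $\gamma$ to $\tY$ is again written $\gamma$.
\end{enumerate}

\section{Preliminaries on abelian schemes}\label{sec_prelim}

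We will be free to shrink the base. Until \S\ref{sec_proof}, we therefore assume that $S$ is smooth and that a basis of sections of $\calL^{\otimes4}$ on the generic fiber embeds $\calA$ in some $\PP^l\times S$.

\subsection{Betti map}
Over a simply connected open set $\Delta\subseteq S(\CC)$, identify the groups $H_1(\calA_s,\ZZ)$ with one lattice $V_\ZZ$. Periods give linear maps $\Pi_s:V_\CC\rightarrow\Lie\calA_s$ which are holomorphic in $s$, bijective on $V_\RR$, and compatible with the action of $\End(\calA)_\RR:=\End(\calA)\otimes\RR$. The \emph{Betti map} is the real analytic map
\[
\beta:\pi^{-1}(\Delta)\rightarrow V_\RR/V_\ZZ\quad\text{defined by}\quad x=\exp\Pi_{\pi(x)}\beta(x).
\]
It satisfies $\beta\circ\varphi=\varphi\circ\beta$ for $\varphi\in\End(\calA)$. The construction applies to any abelian scheme over a smooth complex variety and commutes with homomorphisms. In particular, $\beta$ is constant along a \emph{constant section}, that is, the image of a point of a complex abelian variety $A_0$ under a homomorphism from the constant family with fiber $A_0$.

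\subsection{Endomorphisms}
Since $S$ is normal, homomorphisms of generic fibers extend over $S$ \cite[Prop.~I.2.7]{FC}. Let $\dagger$ be the Rosati involution of $\calL$ and let $\Tr$ be the trace on $V_\RR$. Then $|f|:=\Tr(ff^\dagger)^{1/2}$ is a norm on $\End(\calA)_\RR$ \cite[\S5.1]{BL}. Put
\[
\calK_t:=\{e\in\End(\calA)_\RR\mid e^2=e=e^\dagger,\ \Tr e\geq2(g-t)\}.
\]
The kernel of any $e\in\calK_t$ on $V_\RR$ has real dimension at most $2t$.

\begin{lemma}\label{lem_compact}
The set $\calK_t$ is compact. Every flat group subscheme $\calH\subseteq\calA$ of relative dimension at most $t$ is killed by an endomorphism $ne$ with $e\in\calK_t$ and $n\geq1$ an integer.
\end{lemma}
\begin{proof}
The set is closed, and $|e|^2=\Tr e\leq2g$ on it. Let $B$ be the identity component of the generic fiber of $\calH$, and let $e\in\End(\calA)_\QQ$ be the projector along $B$ onto its orthogonal complement for the polarization \cite[\S5.3]{BL}. Then $e\in\calK_t$. A multiple of $e$ kills the generic fiber of $\calH$, which is dense in $\calH$ by flatness.
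\end{proof}

\subsection{Heights}
Normalize all naive heights to be at least $1$. A morphism $\psi$ of embedded quasi-projective varieties is locally given by homogeneous polynomials, so the height of $\psi(p)$ is $\ll$ that of $p$. Hence $h\ll h_{\PP^l}+h_S\circ\pi\ll h$, where $h_S$ is a naive height on $S$. The Silverman--Tate estimate (\cite[Thm.~A]{Silverman}, \cite[Thm.~A.1]{DGH}) states that $|\hat h-h_{\PP^l}|\ll h_S\circ\pi$. It follows that
\begin{equation}\label{eqn_ST}
\hat h(p)\ll h(p)\quad\text{and}\quad h(q)\ll\hat h(q)+h(p)\qquad\text{whenever }\pi(p)=\pi(q).
\end{equation}

The algebra $\End(\calA)_\RR$ acts on $\calA_s(\Qa)\otimes\RR$, and $\hat h$ extends to a positive semidefinite quadratic form on this space. We have
\begin{equation}\label{eqn_operator}
\hat h(fp)\ll|f|^2\,\hat h(p)\qquad\text{for }f\in\End(\calA)_\RR,\ p\in\calA(\Qa).
\end{equation}
Indeed, by the triangle inequality it is enough to treat each member $\varphi$ of a basis of $\End(\calA)$. For large $n$, the symmetric bundle $\calL^{\otimes n}\otimes\varphi^*\calL^{-1}$ is relatively ample, so $\hat h(\varphi p)\leq n\hat h(p)$.

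\section{Monodromy and functional transcendence}\label{sec_monodromy}

In this section, $Y$ is a smooth complex variety.

\subsection{A lemma of Ax type}
Let $\calV$ be an algebraic vector bundle on $Y$ with an algebraic integrable connection $\nabla$, and let $V$ be the space of horizontal sections over $\tY$. A smooth section of $\calV$ over $\tY$ is then a map $z:\tY\rightarrow V$, and $\nabla z=dz$. Suppose that $dz$ descends to a $\calV$-valued $1$-form on $Y$. Then
\[
z\circ\delta=\rho(\delta)\circ z\qquad(\delta\in\pi_1(Y))
\]
for a homomorphism $\rho$ from $\pi_1(Y)$ to the affine group $\Aff(V)$, whose linear part is the monodromy of $\calV$. Let $G(z)$ be the Zariski closure of the image of $\rho$.

\begin{defn}
We say that $z$ is \emph{full} if $G(z)$ contains all translations of $V$.
\end{defn}

Fullness is preserved if we add to $z$ a constant or a single-valued section, or apply a horizontal surjection $\calV\rightarrow\calV'$. It is also preserved by pullback along a dominant morphism $Y'\rightarrow Y$ of smooth varieties. Indeed, the image of $\pi_1(Y')$ has finite index in $\pi_1(Y)$, so the identity component of $G(z)$ does not change.

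\begin{lemma}\label{lem_Ax}
Assume that $z$ is holomorphic and full, and that the form $dz$ on $Y$ is algebraic. If $z$ is constant along a Zariski dense disc $\gamma$ in $Y$, then $\rank\calV<\dim Y$.
\end{lemma}
\begin{proof}
After shrinking, $Y$ has \'etale coordinates, $\calV=\calO_Y^r$ as a vector bundle, and $dz$ has constant rank $k$. Since $dz$ vanishes along $\gamma$, we have $k<\dim Y$. We will show that $k=r$.

For $y\in\tY$, let $W_y\subseteq V$ be the image of $dz_y$, and let $P(y):V\rightarrow\CC^r$ be the isomorphism that evaluates horizontal sections at $y$. We may assume $z=0$ along $\gamma$. By the constant rank theorem, there is a germ of holomorphic submersion $\Phi:(V,0)\rightarrow(\CC^{r-k},0)$ such that $\Phi\circ z=0$ near a point $y_0$ of $\gamma$.

\emph{Step 1: spreading out the equation $\Phi$.} Consider the germ at $y$ of
\[
z_y:=P(y)\bigl(z-z(y)\bigr).
\]
It has no constant term. Its other Taylor coefficients are obtained from $dz$ by applying $\nabla$ repeatedly, so they are regular functions of the image of $y$ in $Y$. Hence the Taylor coefficients of $\Phi\circ Q\circ z_y$ are regular functions of $(y,Q)\in Y\times\Isom(\CC^r,V)$, and
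\[
\Sigma:=\{(y,Q)\mid\Phi\circ Q\circ z_y=0\}
\]
is Zariski closed. It contains $(y,P(y)^{-1})$ for all $y$ on $\gamma$ near $y_0$, so it dominates $Y$. By generic smoothness, $\Sigma\rightarrow Y$ has a holomorphic section $Q(y)$ near some point $y_1$, which we lift to $\tY$. With $L(y):=Q(y)P(y)\in\GL(V)$, we obtain
\begin{equation}\label{eqn_two_variables}
\Phi\Bigl(L(y)\bigl(z(y')-z(y)\bigr)\Bigr)=0\qquad\text{for all $y,y'$ near $y_1$.}
\end{equation}

\emph{Step 2: differentiating.} Fix $y'$ near $y_1$. Let $D:V\rightarrow\CC^{r-k}$ be the differential at $z(y')$ of the submersion $w\mapsto\Phi(L(y_1)(w-z(y_1)))$. Differentiating \eqref{eqn_two_variables} in $y'$ gives $W_{y'}\subseteq\ker D$, and equality holds because both spaces have dimension $k$. Now differentiate \eqref{eqn_two_variables} in $y$ along a tangent vector $v$ at $y_1$. We find that $D$ kills $\xi(z(y'))$, where $\xi:V\rightarrow V$ is the affine map
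\[
\xi(w):=dz(v)-L(y_1)^{-1}(\partial_vL)\bigl(w-z(y_1)\bigr).
\]
By analytic continuation,
\begin{equation}\label{eqn_tangent}
\xi(z(y))\in W_y\qquad\text{for all }y\in\tY.
\end{equation}

\emph{Step 3: applying monodromy.} An element $\alpha\in\Aff(V)$ with linear part $\alpha_0$ acts on affine maps $V\rightarrow V$ by $\xi\mapsto\alpha_0\circ\xi\circ\alpha^{-1}$. The affine maps satisfying \eqref{eqn_tangent} form a linear subspace. It is stable under each $\alpha=\rho(\delta)$, because $z(\delta y)=\alpha z(y)$ and $W_{\delta y}=\alpha_0W_y$. It is therefore stable under $G(z)$, and so under all translations. Thus $\xi(w)\in W_y$ for \emph{all} $w\in V$ and $y\in\tY$.

Taking $w=z(y_1)$ gives $dz(v)\in W_y$. As $v$ was arbitrary, $W_y=W_{y_1}$ for all $y$. The affine span of $z(\tY)$ is then $z(y_1)+W_{y_1}$. This span is stable under $G(z)$, so it equals $V$, and $k=r$.
\end{proof}

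\subsection{Monodromy of a section}\label{subsec_section}
In this subsection, $\calA$ is any polarized abelian scheme over $Y$ and $\sigma$ is a section. Let $\VV$ be the local system of the groups $H_1(\calA_y,\ZZ)$. Its associated bundle is the relative de Rham homology $\calV$, an algebraic bundle with the Gauss--Manin connection. It contains the algebraic subbundle $\calF:=\ker(\Pi:\calV\rightarrow\Lie(\calA/Y))$, and $\calV_y=\calF_y\oplus\overline{\calF_y}$. Let $b:\tY\rightarrow V_\RR\subseteq V$ be a lift of $\beta\circ\sigma$. We call $b$ the \emph{Betti coordinates} of $\sigma$. The form $db$ descends to $Y$, and $G(b)$ is defined over $\QQ$.

The $1$-motive $[\ZZ\rightarrow\calA]$ given by $\sigma$ defines a variation of mixed Hodge structure \cite[\S10.1]{Deligne_III}
\[
0\rightarrow\VV\rightarrow\MM\rightarrow\ZZ\rightarrow0,\qquad
\MM_y=\{(v,j)\in\Lie\calA_y\times\ZZ\mid\exp v=j\sigma(y)\},
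\]
with $F^0_y=\ker(\MM_{y,\CC}\rightarrow\Lie\calA_y)$. Over $\tY$, it has the horizontal section $\nu:=(\Pi b,1)$. The vector $\nu-b$ is the only real vector of $F^0$ above $1$, so it is single-valued. Identify $\Aff(V)$ with the group of automorphisms of $V\oplus\CC\nu$ that preserve $V$ and fix the quotient, by letting them act on the hyperplane $V-\nu$. Then $G(b)$ is the Zariski closure of the monodromy of $\MM$.

We use the following classical results.
\begin{enumerate}[(a)]
\item\label{fact_GM} The bundle associated with $\MM$ is an algebraic extension of $\calO_Y$ by $\calV$, in which the connection and $F^0$ are algebraic (\cite[\S10.1]{Deligne_III}, \cite[\S4]{AB}). Where $\sigma\neq0$, this is the Gauss--Manin connection on $H_1(\calA_y,\{0,\sigma(y)\})$.
\item\label{fact_Deligne} The local system $\VV_\QQ$ is semisimple, and its endomorphisms as a variation of Hodge structure are the elements of $\End(\calA)_\QQ$ (Deligne \cite[4.2.6, 4.4.3]{Deligne_II}).
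\item\label{fact_Andre} For $y$ outside a meager set, the Mumford--Tate group of $\MM_y$ normalizes the identity component of $G(b)$ (Andr\'e \cite[\S4 and Thm.~1]{Andre}).
\item\label{fact_LN} The group $\calA(Y)$ modulo constant sections is finitely generated (Lang--N\'eron \cite{LangNeron}).
\end{enumerate}

The next two lemmas adapt $b$ to the hypotheses of Lem.~\ref{lem_Ax}. Both are known in substance. The first amounts to lifting $\sigma$ to the universal vector extension, as in \cite{BP}. The second is a form of Andr\'e's theorem on abelian logarithms \cite{Andre}, which was applied to Betti maps in \cite{ACZ}.

\begin{lemma}\label{lem_holomorphic}
If $Y$ is affine, there is a holomorphic map $\lambda:\tY\rightarrow V$ such that $d\lambda$ is an algebraic form on $Y$ and $b-\lambda$ is a single-valued smooth section of $\calF$.
\end{lemma}
\begin{proof}
By \ref{fact_GM}, we can choose an algebraic section $\mu$ of $F^0$ above $1$. Put $\lambda:=\nu-\mu$. Then $d\lambda=-\nabla\mu$, and $b-\lambda=\mu-(\nu-b)$ lies in $F^0\cap\calV=\calF$.
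\end{proof}

\begin{lemma}\label{lem_monodromy}
There are an abelian subscheme $\calB\subseteq\calA$, an integer $n\geq1$ and a constant section $\sigma_0$ such that $n\sigma-\sigma_0$ is a section of $\calB$ whose Betti coordinates, taken in $\calB$, are full.
\end{lemma}
\begin{proof}
The translations in $G:=G(b)$ form a subspace $U\subseteq V$ which is defined over $\QQ$ and stable under monodromy. For $y$ as in \ref{fact_Andre}, the Mumford--Tate group lies in $\Aff(V)$ and normalizes $G^\circ$, so its linear part preserves $U=G^\circ\cap V$. Thus $U$ is a Hodge substructure at these points, and by continuity at all points. By \ref{fact_Deligne}, the projector $q$ along $U$ onto its orthogonal complement lies in $\End(\calA)_\QQ$. The image $\calB$ of a multiple of $1-q$ is an abelian subscheme with homology $U$.

The group $G/U$ is the Zariski closure of the monodromy of $\VV$, so it is reductive by \ref{fact_Deligne}. Its affine action on $V/U$ therefore fixes the class of some $w\in V_\QQ$. This means that $q(b-w)$ is single-valued. Choose $n\geq1$ with $nq\in\End(\calA)$ and $nqw\in V_\ZZ$, and put $\sigma_0:=(nq)(\sigma)$. Then $\ell:=\Pi(nq(b-w))$ is a single-valued logarithm of $\sigma_0$. For each $j\geq1$, the map $\exp(\ell/j)$ is a continuous section of the finite \'etale cover $[j]^{-1}(\sigma_0)\rightarrow Y$, hence an algebraic one. So $\sigma_0$ is divisible by every $j$ in $\calA(Y)$, and \ref{fact_LN} shows that it is constant.

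Finally, $n\sigma-\sigma_0$ is a section of $\calB$ with Betti coordinates $n(1-q)b$. The associated group is the image of $G$, so it contains the translations by $n(1-q)U=U$.
\end{proof}

\section{Nondegeneracy}\label{sec_nondegeneracy}

We return to $\calA/S$, work over $\CC$, and fix $e\in\calK_t$.

\subsection{Vertical defect of a disc}

\begin{prop}\label{prop_disc}
If $e\circ d\beta$ vanishes along a disc $\gamma$ in $\calA(\CC)$, then the Zariski closure $\calY$ of $\gamma$ satisfies $\delta_v(\calY)<t$.
\end{prop}
\begin{proof}
Move $\gamma$ into a smooth affine dense open subset $Y\subseteq\calY$. Apply Lem.~\ref{lem_monodromy} to the tautological section $\sigma$ of $\calA\times_SY\rightarrow Y$. It yields $\calB$, $n$ and $\sigma_0$, and by Def.~\ref{def_degeneracy} it suffices to prove $g_\calB-t<\dim Y$.

Let $\calV,\calF,b,\lambda$ be the objects of \S\ref{subsec_section} for the section $n\sigma-\sigma_0$ of $\calB$. Then $b$ is full. Since $\sigma_0$ has constant Betti coordinates, $eb$ takes a constant value $w_0$ along $\gamma$.

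Being a real linear combination of endomorphisms, $e$ acts on the de Rham homology of $\calA\times_SY$ algebraically and horizontally, and it respects the Hodge decomposition and complex conjugation. So $e\calV$ is an algebraic bundle with connection, with fibers $e\calF_y\oplus\overline{e\calF_y}$. Write $2k$ for its rank, so that $e\calF$ is an algebraic subbundle of rank $k$. The bound on $\ker e$ gives $k\geq g_\calB-t$.

Let $E\rightarrow Y$ be the total space of $e\calF$. On its universal cover, define
\[
z(y,u):=e\lambda(y)+u\qquad(y\in\tY,\ u\in e\calF_y).
\]
This is a holomorphic section of the pullback of $e\calV$. The form $dz$ is algebraic, as $u$ is an algebraic section over $E$. Moreover $z$ is full, as $z-eb$ is single-valued.

Along $\gamma$ we have $w_0-e\lambda=e(b-\lambda)\in e\calF$. Hence $(\gamma,\,w_0-e\lambda\circ\gamma)$ is a holomorphic disc in $E$, and $z=w_0$ along it. The smooth locus $Y'$ of its Zariski closure dominates $Y$, so the pullback of $eb$ to $Y'$ is full, and so is that of $z$. Now Lem.~\ref{lem_Ax} gives
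\[
2k<\dim Y'\leq\dim E=\dim Y+k.
\]
Therefore $g_\calB-t\leq k<\dim Y$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm_criterion}
Let $\calX\subseteq\calA$ be a smooth subvariety. If $e\circ d\beta$ is injective on no tangent space of $\calX(\CC)$, then $\Xdeg(t)=\calX(\CC)$.
\end{theorem}
\begin{proof}
Let $x_0\in\calX(\CC)$, and lift $\beta$ to a map $b:D\rightarrow V_\RR$ on a small closed coordinate ball $D\subseteq\calX(\CC)$ around $x_0$. The logarithm $\ell(x):=\Pi_{\pi(x)}b(x)$ is holomorphic. For $w\in V_\RR$, the equation $eb(x)=w$ is equivalent to $e\ell(x)=\Pi_{\pi(x)}w$, so the fibers of $eb$ are complex analytic.

Suppose $x_0$ is isolated in its fiber. After shrinking $D$, the open set
\[
D':=\{x\in D\mid eb(x)\notin eb(\partial D)\}
\]
contains $x_0$. The fiber through a point of $D'$ is a compact analytic subset of the open ball, hence finite. At a point of $D'$ where the rank of $d(eb)$ is largest, the constant rank theorem then shows that $d(eb)$ is injective. This contradicts the hypothesis.

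So the fiber through $x_0$ contains a disc through $x_0$. By Prop.~\ref{prop_disc}, the Zariski closure of this disc in $\calX_\CC$ lies in $\Xdeg(t)$.
\end{proof}

\section{Endomorphism approximation}\label{sec_approx}

In this section, we work over $\Qa$ and compare $\hat h(ep)$ with $h(p)$ in both directions.

\subsection{Points near group subschemes}

\begin{lemma}\label{lem_near}
If $\epsilon>0$ is small enough, then every $p\in C(\epsilon,\calA_{\leq t})$ satisfies $\hat h(ep)\ll\epsilon h(p)$ for some $e\in\calK_t$. The implied constant does not depend on $e$.
\end{lemma}
\begin{proof}
Write $p=x+x'$ with $x\in\calA_{\leq t}$ and $\hat h(x')<\epsilon h(x)$. By \eqref{eqn_ST},
\[
h(x)\ll\hat h(p-x')+h(p)\ll h(p)+\epsilon h(x),
\]
so $h(x)\ll h(p)$ for small $\epsilon$. Lem.~\ref{lem_compact} gives $e\in\calK_t$ with $ex=0$ in $\calA_{\pi(x)}(\Qa)\otimes\RR$. As $|e|^2\leq2g$, \eqref{eqn_operator} yields $\hat h(ep)=\hat h(ex')\ll\hat h(x')\ll\epsilon h(p)$.
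\end{proof}

\subsection{Height inequality}
Tensor products of line bundles are now written additively. We use Siu's inequality \cite[Thm.~2.2.15]{Lazarsfeld}: if $L,L'$ are nef $\QQ$-line bundles on a projective variety of dimension $d$ and $(L^d)>d\,(L^{d-1}\cdot L')$, then $L-L'$ is big.

\begin{theorem}\label{thm_height_inequality}
Let $\calX\subseteq\calA$ be a smooth subvariety and let $e\in\End(\calA)_\RR$. If $e\circ d\beta$ is injective on some tangent space of $\calX(\CC)$, then there are $c_1,c_2>0$ and a dense open $\calU\subseteq\calX$ such that
\[
\hat h(ep)\geq c_1h(p)-c_2\qquad\text{for all }p\in\calU(\Qa).
\]
\end{theorem}
\begin{proof}
We may assume $d:=\dim\calX\geq1$. For a large integer $N$, choose a point $\varphi$ of the lattice $\End(\calA)$ with $|\varphi-Ne|\ll1$. By \eqref{eqn_ST} and \eqref{eqn_operator}, there are positive integers $c,\kappa$, independent of $N$, such that
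\begin{equation}\label{eqn_approx}
h(\varphi p)\leq cN^2\hat h(ep)+c\,h(p)\leq\kappa N^2h(p)\qquad\text{for all }p\in\calA(\Qa).
\end{equation}
Let $\Gamma\subseteq\PP^m\times\PP^m$ be the Zariski closure of the graph of $\varphi|_\calX$. Let $L_1,L_2$ be the pullbacks of $\calO(1)$ to $\Gamma$ by the two projections. On the graph, their heights are $h(p)$ and $h(\varphi p)$ up to bounded functions.

\emph{Step 1: $(L_2^d)\gg N^{2d}$.} Measure tangent vectors with the Fubini--Study form $\omega$, and fix a norm on $V_\RR$. By hypothesis, there is a small ball $D\subseteq\calX(\CC)$ such that $|e\,d\beta(v)|\gg|v|$ for all $v$ tangent to $D$. We take $\pi(D)$ relatively compact in the set $\Delta$ over which $\beta$ is defined. As $\pi$ is proper, $d\beta$ is then bounded on $\pi^{-1}(\pi(D))$. From $\beta\circ\varphi=\varphi\circ\beta$ we get, for large $N$ and $v$ tangent to $D$,
\[
|d\varphi(v)|\gg|d\beta(d\varphi(v))|=|\varphi\,d\beta(v)|\geq N|e\,d\beta(v)|-O(|v|)\gg N|v|.
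\]
Since $\varphi^*\omega$ is semipositive,
\[
(L_2^d)=\int_{\calX(\CC)}\varphi^*\omega^d\geq\int_D\varphi^*\omega^d\gg N^{2d}.
\]

\emph{Step 2: $(L_2^{d-1}\cdot L_1)\ll N^{2d-2}$.} Every irreducible curve $Z\subseteq\Gamma$ that meets the graph satisfies $(L_2\cdot Z)\leq\kappa N^2(L_1\cdot Z)$. Otherwise $L_2-\kappa N^2L_1$ would be ample on $Z$, and its height would be unbounded above, contrary to \eqref{eqn_approx}.

The bundles $L_1,L_2$ are globally generated, and the complement of the graph in $\Gamma$ has dimension less than $d$. Intersecting general divisors, we can therefore represent $L_2^i\cdot L_1^{d-1-i}$ by an effective sum of such curves. Hence
\[
(L_2^{i+1}\cdot L_1^{d-1-i})\leq\kappa N^2(L_2^i\cdot L_1^{d-i})\qquad(0\leq i<d).
\]
The claim follows by induction on $i$, because $(L_1^d)$ is the degree of the closure of $\calX$ in $\PP^m$.

\emph{Step 3: conclusion.} By Siu's inequality, there is a rational $a>0$, independent of $N$, such that $L_2-aN^2L_1$ is big for all large $N$. Fix one such $N$ with $aN^2\geq2c$. A multiple of $L_2-aN^2L_1$ has a nonzero section, and its height is bounded below where this section does not vanish. So there are a dense open $\calU\subseteq\calX$ and $c'>0$ such that, for $p\in\calU(\Qa)$,
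\[
2c\,h(p)-c'\leq h(\varphi p)\leq cN^2\hat h(ep)+c\,h(p).
\]
This is the assertion, with $c_1=N^{-2}$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

We now drop the extra assumptions on $S$ made in \S\ref{sec_prelim}.

\subsection{A dichotomy}

\begin{prop}\label{prop_dichotomy}
Let $t\in\NN$. Every subvariety $\calX\subseteq\calA$ has a dense open subset $\calU$ with one of the following properties:
\begin{enumerate}
\item $\calU(\CC)\subseteq\Xdeg(t)$;
\item $h$ is bounded on $\calU\cap C(\epsilon,\calA_{\leq t})$ for some $\epsilon>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Flat group subschemes stay flat under base change, and $\delta_v(\calY)$ depends only on the generic point of $\calY$. We may thus replace $S$ by a dense open subset of the closure of $\pi(\calX)$ that satisfies the assumptions of \S\ref{sec_prelim}, and $\calX$ by the smooth locus of its part over this subset.

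If the hypothesis of Thm.~\ref{thm_criterion} holds for some $e\in\calK_t$, we obtain (1). Otherwise, Thm.~\ref{thm_height_inequality} applies to every $e_0\in\calK_t$. On the open set attached to $e_0$, \eqref{eqn_ST} and \eqref{eqn_operator} give
\[
c_1h(p)-c_2\leq\hat h(e_0p)\leq2\hat h(ep)+O\bigl(|e-e_0|^2h(p)\bigr).
\]
So $\hat h(ep)\geq\frac{c_1}{4}h(p)-c_2$ on the same open set, for all $e$ in a neighborhood of $e_0$. Finitely many such neighborhoods cover $\calK_t$. Intersecting the corresponding open sets, we find a dense open $\calU\subseteq\calX$ and $c_3,c_4>0$ with
\[
\hat h(ep)\geq c_3h(p)-c_4\qquad\text{for all }e\in\calK_t,\ p\in\calU(\Qa).
\]
If $\epsilon$ is small and $p\in\calU\cap C(\epsilon,\calA_{\leq t})$, Lem.~\ref{lem_near} provides $e\in\calK_t$ with $\hat h(ep)\leq\frac{c_3}{2}h(p)$. Hence $h(p)\leq2c_4/c_3$, which is (2).
\end{proof}

\subsection{Proofs of the two theorems}

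\begin{proof}[Proof of Thm.~\ref{thm_A}]
We use induction on $\dim\calX$. Take $\calU$ from Prop.~\ref{prop_dichotomy}. In either case, the theorem holds for the points of $\calU$. The set $\calX\setminus\calU$ has finitely many irreducible components. Each has smaller dimension, and its $t^{\mathrm{th}}$ degeneracy locus lies in $\Xdeg(t)$ by definition. Apply the induction hypothesis to them and take the smallest $\epsilon$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm_B}]
We must exclude case (1) of Prop.~\ref{prop_dichotomy}. Suppose it holds, and choose $x\in\calU(\CC)$ lying on no strict closed subvariety of $\calX$ defined over $\Qa$. Then $x$ lies on a subvariety $\calY\subseteq\calX_\CC$ whose generic point $y$ satisfies \eqref{eqn_weakly_special} with
\[
\dim\calY>\max\{0,\dim B-t\}.
\]
Like $x$, the point $y$ lies over the generic point of $\calX$. So $A_\Omega$ is a base change of the generic fiber of $\calA$. By the assumption on endomorphisms, $B$ and $B+u(A_{0,\Omega})$ come from abelian subschemes $\calB\subseteq\calB'$ of $\calA$. Now \eqref{eqn_weakly_special} gives $\calX\subseteq[n]^{-1}\calB'$, whence $\calB'=\calA$.

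Thus $A_\Omega/B$ is a quotient of $A_{0,\Omega}$. It therefore descends to $\CC$, together with its polarization. So does the image of $y$, since its $n^{\mathrm{th}}$ multiple is the image of $a$. In other words, $\varphi_{/\calB}$ is constant on $\calY$. By the choice of $x$, the fiber of $\varphi_{/\calB}|_\calX$ through $x$ has the generic dimension. Hence
\[
\dim\calX-\dim\varphi_{/\calB}(\calX)\geq\dim\calY>\max\{0,g_\calB-t\},
\]
which contradicts the hypothesis.
\end{proof}

\subsection{Comparison of conventions}\label{subsec_conventions}
We finish by checking that Thm.~\ref{thm_A} contains the statement in \cite{Ge}. Extending scalars from a number field to $\Qa$ loses nothing, and two points remain.

First, Ge passes to a finite \'etale cover of $S$ with a level structure of level at least $3$. There he defines $\delta_v(\calY)$ using the smallest weakly special subvariety containing $\calY$, that is, the smallest translate of an abelian subscheme over $\pi(\calY)$ by a constant multi-section. Def.~\ref{def_degeneracy} is insensitive to such a cover. Given the level structure, $B$ and $u$ in \eqref{eqn_weakly_special} are defined over the function field of $\pi(\calY)$, because homomorphisms between abelian varieties with rational $j$-torsion, $j\geq3$, are rational \cite[Thm.~2.4]{Silverberg}. So \eqref{eqn_weakly_special} says exactly that $\calY$ lies in a weakly special subvariety of relative dimension $\dim B$, and the two degeneracy loci agree.

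Second, \cite[Thm.~8.4]{Ge} is phrased with a height $h'=\hat h+h_{\overline M}\circ\pi$, where $\overline M$ is a nef adelic line bundle on $S$. Any such height satisfies $h'\ll h$. For $\hat h$, apply \eqref{eqn_ST} on a stratification of $S$. The function $h_{\overline M}$ is, by the definition of adelic line bundles, bounded above by a Weil height on a compactification of $S$. After rescaling $\epsilon$, the neighborhood defined by $h'$ is therefore contained in ours, and a bound for $h$ gives one for $h'$.

\end{document}
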